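# Rare spin configurations and many-body delocalization in the uncorrelated quantum dot model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncorrelated quantum dot (uQD) model combines the energies of $n$ spins, subject to all-to-all interactions and random fields of strength $W$, with independent Gaussian hopping amplitudes in Fock space. Its many-body localization transition was predicted to occur at $W_c\simeq\sqrt\pi\,n\ln n$. We prove that this prediction fails at large $n$. For every small $\gamma>0$ and $n^{1+\gamma}\le W\le n^{3/2-\gamma}$, almost all the weight of almost all eigenstates lies on components smaller than $\exp(-n^{1-\gamma/2})$. Hence $W_c\ge n^{3/2-o(1)}$. The delocalization is caused by rare spin configurations in which the interaction tunes a few spins into a resonant bubble. The bubble acts as a bath for the other spins, and typical basis states tunnel into the resulting quasicontinuum. Both the mixing within the bubble and its action as a bath are proved, with no thermalization hypothesis.

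## I. Introduction

Many-body localization (MBL) can be viewed as Anderson localization on the graph of many-body basis states, with strongly correlated matrix elements. In systems with all-to-all interactions the critical disorder $W_c$ grows with the number $n$ of spins. The central question is how fast it grows.

Scoquart, Gornyi, and Mirlin [1] separated the effects of energy and hopping correlations by comparing five models. One of them, the uQD model, keeps the energies of a spin quantum dot (QD) but has independent hoppings. Adapting the theory of localization on random regular graphs (RRG) [2], they predicted

$$W_c^{\rm uQD}\simeq\sqrt\pi\,n\ln n, \tag{1}$$

and found the same scaling by exact diagonalization for $n\le14$. Equation (1) also provides the upper end of their window $n^{3/4}(\ln n)^{-1/4}\lesssim W_c^{\rm QD}\lesssim n\ln n$. Their later paper [3] gives $n^{3/4}\ln^{1/2}n$ for the lower end. We know of no revision of Eq. (1).

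Here we prove that

$$W_c^{\rm uQD}\ge n^{3/2-o(1)} . \tag{2}$$

The RRG-like approximation assigns the same statistics of flip energies to all configurations. It therefore misses rare configurations in which several flip energies are simultaneously small. We show that these configurations delocalize typical states.

The physical picture draws on earlier ideas. De Roeck, Huveneers, Müller, and Schiulaz [4] argued that state-dependent ergodic bubbles destroy many-body mobility edges. The absorption of spins by a bubble is the avalanche mechanism of Ref. [5], and resonant subsystems were used as baths for quantum dots in Refs. [1, 6]. Those arguments assume that the bubble thermalizes. Our proof uses instead the criterion of Simon and Wolff [7] and a comparison between tunneling cost and the number of target sites. Such a comparison underlies the resonant delocalization of Aizenman and Warzel [8], extended to hyperbolic lattices by Becker and Oltman [9]. The new elements are the tuning construction, which produces the exponent $3/2$, and the proof that the tuned spins act as a bath in the presence of the rest of the system.

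Section II defines the model and states the theorem. Section III proves it, and Sec. IV discusses its scope. Technical steps are collected in the Appendices.

## II. Model and main result

### A. Definition of the model

The basis states are the $2^n$ spin configurations, and $x\sim y$ means that they differ by one flip. The Hamiltonian, as implemented in Ref. [1], is

$$H=\sum_xE_x|x\rangle\langle x|+\sum_{x\sim y}T_{xy}|x\rangle\langle y|,\qquad E_x=\frac12\sum_i\epsilon_is_i+\frac1{2\sqrt n}\sum_{i,j}V_{ij}s_is_j . \tag{3}$$

The $\epsilon_i$ are uniform on $[-W,W]$ and the $V_{ij}$ are standard normal. Each edge carries a complex Gaussian $T_{xy}=T_{yx}^*$ with $\langle|T_{xy}|^2\rangle=1$. All these variables are independent.

### B. Observables and statement of the result

For an orthonormal eigenbasis $\{\psi_a\}$, let $Q$ be the average weight carried by large components:

$$Q=2^{-n}\sum_{a,x}|\psi_a(x)|^2\,\mathbf 1\{|\psi_a(x)|^2>e^{-k}\},\qquad k=\lceil n^{1-\gamma/2}\rceil . \tag{4}$$

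**Theorem.** *Fix $0<\gamma\le1/4$. There is $c>0$ such that $\langle Q\rangle\le n^{-c}$ for all sufficiently large $n$ and all $W\in[n^{1+\gamma},n^{3/2-\gamma}]$.*

The average inverse participation ratio therefore obeys $P_2\le n^{-c}+e^{-k}$. Moreover, a typical eigenstate needs at least $e^k/3$ basis states to carry half of its weight. Up to a constant factor, the same bound on $P_2$ holds for the central tenth of the spectrum studied in Ref. [1].

In the localized phase of the RRG-like theory, $P_2$ stays of order unity. The theorem excludes such a phase throughout the stated range, and this is the meaning of Eq. (2). For $W=n^a$ with $1<a<3/2$, we may take $\gamma$ arbitrarily small, so typical eigenstates occupy $\exp(n^{1-o(1)})$ basis states.

### C. Flip energies and conventions

Identify a configuration with its set of down spins, and let $o=\emptyset$. Setting $E_o=0$, we have

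$$E_x=\sum_{j\in x}e_j+\sum_{\{i,j\}\subset x}J_{ij},\qquad \omega_j(x)=e_j+\sum_{i\in x\setminus\{j\}}J_{ij}. \tag{5}$$

Here $J_{ij}=2(V_{ij}+V_{ji})/\sqrt n$ has variance $8/n$, and $e_j=-\epsilon_j-\frac12\sum_{i\ne j}J_{ij}$. Flipping spin $j$ changes the energy by $\pm\omega_j(x)$.

Let $\nu$ be the spectral measure of $|o\rangle$. The ensemble is invariant under flipping any fixed set of spins, so it suffices to prove

$$\big\langle\nu\big(\{E:\nu(\{E\})>e^{-k}\}\big)\big\rangle\le n^{-c}. \tag{6}$$

The averaged quantity is at most one, so we may change the ensemble slightly in total variation. At a cost $O(n/W)$, we take the $e_j$ independent, uniform on $[-W,W]$, and independent of $J$.

Below, $C$ and $c$ denote positive constants depending only on $\gamma$. The abbreviation "whp" means with probability at least $1-n^{-c}$, uniformly in the sites and energy considered. We fix

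$$\begin{gathered}\delta=\gamma/20000,\quad r=\lceil2\cdot10^5/\gamma\rceil,\quad g=\lceil n^{7/r}\rceil,\quad M=g^r,\quad L=n^{\gamma/100},\\ m_0=\lceil g^{1+4\delta}\rceil,\quad m=m_0+rg,\quad \Omega=g^{20},\quad \Omega_0=(r+1)\Omega,\\ \sigma=\sqrt{m_0}/\Omega_0,\qquad \ell=\sigma g^{-\delta}.\end{gathered} \tag{7}$$

For large $n$ these satisfy $n^7\le M\le2n^7$, $g^{24}\le L^{1/10}$, $M^{12\delta}\le L^{1/2}$, $1/\Omega\le\ell\le g/\Omega$, and $n/\ell\le W$.

Fix a set $I$ of $r+1$ spins and let $\hat N$ be diagonal with $\hat N_x=|x\cap I|/(r+1)$. We replace $H$ by $H-v\hat N$, where $v$ is independent and uniform on $[-\ell,\ell]$. This only shifts the $e_j$ with $j\in I$, and costs $O(\ell/W)$ in total variation.

We write $G=(H-v\hat N-E)^{-1}$ for the resolvent **with the site $o$ removed**. Superscripts indicate further removed sites. Unless stated otherwise, $E$ is real, $|E|\le n^{-\gamma/2}$, and $E\ne E_x$ for all $x$. The resolvents then exist almost surely.

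Put $\Delta_x=E_x-E$ and $|T_x\rangle=\sum_{z\sim x}T_{zx}|z\rangle$. For a fixed source site $\xi$, let $u=G|\xi\rangle$ and $u^{(x)}=G^{(x)}|\xi\rangle$, with $u^{(\xi)}=0$. The Schur complement formulas read

$$G_{xx}^{-1}=\Delta_x-v\hat N_x-\Sigma_x,\qquad \Sigma_x=\langle T_x|G^{(x)}|T_x\rangle, \tag{8}$$

$$\frac{u(x)}{G_{xx}}=\delta_{x\xi}-\langle T_x|u^{(x)}\rangle,\qquad u(y)=u^{(x)}(y)+\frac{G_{yx}}{G_{xx}}u(x),\qquad \frac{G_{yx}}{G_{xx}}=-\langle y|G^{(x)}|T_x\rangle . \tag{9}$$

We also use the Carbery–Wright inequality [10]. A nonzero polynomial $P$ of degree at most two in Gaussian variables satisfies

$$\mathbb P\big(|P|\le t\langle|P|^2\rangle^{1/2}\big)\le C\sqrt t . \tag{10}$$

If its quadratic part is $T^\dagger AT$, or $T^\dagger AT'$ with independent $T,T'$, then $\langle|P|^2\rangle\ge\|A\|_{\rm HS}^2$, where HS denotes the Hilbert–Schmidt norm.

## III. Analytical considerations

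### A. Mechanism

This subsection is only a guide to the proof. The $m$ spins with the smallest fields have $|e_j|\sim mW/n$, and flipping any other spin changes each of their fields by about $n^{-1/2}$. They can thus be tuned to prescribed small values by about $m^{3/2}W/\sqrt n$ well-chosen flips. This number is much smaller than $n$ when $W\ll n^{3/2}$ and $m$ is small enough.

The tuned spins form a bubble with $M$ resonant states. An energy-conserving flip of three other spins has an amplitude of order $W^{-2}$, but it acts on all $M$ states. Its effective strength $\sqrt M/W^2$ is therefore large. A sequence of $k$ such moves costs little and reaches about $(n/k)^k$ configurations. This gain exceeds the cost of tunneling from $o$ to the bubble.

### B. Tuned configurations

Define $\bar\Sigma=m_0/\Omega_0+\sum_{p=1}^rg/(p\Omega)$ and $E_*=\bar\Sigma-r(r+1)\Omega/2$.

**Proposition 1.** *Whp the variables $(e,J)$ have the following properties. All $|J_{ij}|\le n^{-1/2}\ln n$, all $|e_j|\ge n^{\gamma/2}$, and every interval of length $W/n$ contains at most $\ln n$ of the $e_j$.*

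*There are disjoint sets $A_0,\dots,A_r$ of "light" spins, with $|A_0|=m_0$ and $|A_p|=g$ for $p\ge1$. The other spins are called heavy. There is also a probability distribution on sequences $I\subset F_0\subset\dots\subset F_k$ of sets of heavy spins, with $F_0$ fixed and $|F_0|\le kn^{-\gamma/4}$, such that:*

1. *$\omega_j(F_s)$ is within $n^{-\gamma/5}$ of $\Omega_0$ for $j\in A_0$, and of $p\Omega$ for $j\in A_p$, $p\ge1$. For heavy $j$, $|\omega_j(F_s)-e_j|\le2$.*
2. *$|E_{F_s}-E_*|\le\ell/2$.*
3. *$F_{s+1}=F_s\cup\{j_1,j_2,j_3\}$, with $\omega_{j_1}(F_s),\omega_{j_3}(F_s)\in[W/4,W/3]$.*
4. *No value of $F_k$ has probability greater than $(Ck/n)^k$.*

The proof is in Appendix A. We now fix such $(e,J)$, so that probabilities refer to $T$ and $v$.

The bubble at step $s$ consists of the $M$ sites

$$B_s=\{F_s\cup\{i_1,\dots,i_r\}:\ i_p\in A_p\}. \tag{11}$$

Each of them satisfies $|\Delta_x-\bar\Sigma|\le\ell$. A *line* is a set of $g$ sites of $B_s$ obtained by varying one index $i_p$. The spins in $A_0$ will supply an effective random potential of width $\sigma$.

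### C. General bounds on the Green function

Averaging over $v$ controls the resolvent at real energy. The following is a form of the standard weak-$L^1$ estimate (cf. Ref. [11]), proved in Appendix B.

**Lemma 2.** *Let $K(v)=\mathsf F^\dagger G(v)\mathsf F$, with a matrix $\mathsf F$ independent of $v$. Then*

$$\mathbb P_v\big(\|K(v)-K(i\ell)\|_{\rm HS}>\lambda\,{\rm tr\,Im}\,K(i\ell)\big)\le C/\lambda . \tag{12}$$

*The compression of $G(i\ell)$ to the sites with $\hat N>0$ has norm at most $(r+1)/\ell$. Both statements also hold with sites removed.*

**Lemma 3.** *Suppose that $\hat N>0$ at all neighbors of $y$ other than $o$. Let $x\ne o$ be such a neighbor and put $D_y=|\Delta_y|+W$. For any source and any $\lambda\ge1$,*

$$\mathbb P\big(|G_{yy}|^{-1}>\lambda D_y\big)\le C/\lambda,\qquad \mathbb P\big(|u(x)|>\lambda^2D_y|u(y)|\big)\le C/\lambda . \tag{13}$$

*Proof.* Apply Lemma 2 to $G^{(y)}$ and the vectors $|T_y\rangle,|x\rangle$. Since $\langle\|T_y\|^2\rangle/\ell\le W$, both $|\Sigma_y|$ and $|\langle x|G^{(y)}|T_y\rangle|$ exceed $\lambda W$ with probability at most $C/\lambda$. This proves the first bound.

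By Eq. (9), $u(y)/G_{yy}$ is conditionally a complex Gaussian with variance at least $|u^{(y)}(x)|^2$. Hence $|u^{(y)}(x)|\le\lambda|u(y)/G_{yy}|$ except with probability $\lambda^{-2}$. The middle formula of Eq. (9), with $x$ and $y$ exchanged, gives the second bound. ∎

### D. Mixing within the bubble

**Proposition 4.** *Let $x\ne x'$ lie on a common line. Whp $|G_{xx}|\ge1$, and, for any fixed source, whp $|u(x')|\ge g^{-12\delta}|u(x)|$.*

The proof is in Appendix C. Any two sites of a bubble are joined by at most $r$ lines. Consequently, for fixed $x,y\in B_s$, whp

$$|u(y)|\ge L^{-1/2}|u(x)|,\qquad |G_{yx}|\ge L^{-1/2}. \tag{14}$$

### E. The bubble as a bath

The next lemma expresses the collective effect of many parallel edges. It is proved in Appendix D.

**Lemma 5.** *Let $(a_e,b_e)$ be $M$ vertex-disjoint edges with endpoint set $Z$, and condition on everything except their hoppings. Fix a site $x$ and numbers $\alpha,\beta>0$, $\Lambda\ge1$. Call an edge good if both of its endpoints $z$ satisfy*

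$$|G_{xz}|\le\alpha,\qquad|u(z)|\le\beta,\qquad\sum_{z'\in Z}|G_{zz'}|^2\le\Lambda^2 .$$

*Put $\Gamma=\sum_{e\ \rm good}\big(|G_{xb_e}u(a_e)|^2+|G_{xa_e}u(b_e)|^2\big)$. Then, for $t,\vartheta>0$,*

$$\mathbb P\big(|u(x)|\le t,\ \Gamma\ge\vartheta M\alpha^2\beta^2\big)\le\frac{Ct\Lambda}{\vartheta\sqrt M\alpha\beta}. \tag{15}$$

**Proposition 6.** *For fixed $x\in B_s$, $x'\in B_{s+1}$ and any fixed source, whp $|u(x')|\ge L^{-21}|u(x)|$.*

*Proof.* For each $y\in B_s$, consider the path

$$y\ \to\ a_e=y\cup\{j_1\}\ \to\ b_e=y\cup\{j_1,j_2\}\ \to\ y\cup\{j_1,j_2,j_3\}\in B_{s+1}.$$

We apply Lemma 5 to the $M$ middle edges. Their endpoints have $W/5\le|\Delta_z|\le W$. Set $\alpha=L/W$ and $\Lambda=L\sqrt M/W^2\ge1$. Whp, at least half of the edges satisfy all of the following:

- (a) $|G_{xz}|,|G_{x'z}|\le\alpha$ at both endpoints $z$.
- (b) $\sum_{z'\in Z}|G_{zz'}|^2\le\Lambda^2$ at both endpoints.
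- (c) $|G_{xa_e}|,|G_{x'b_e}|\ge1/(LW)$.
- (d) $|u(a_e)|\ge|u(x)|/(LW)$.

Indeed, (a) holds whp for each edge by Eq. (B6). Properties (c) and (d) hold whp for each edge by Eq. (14) and Lemma 3 with $\lambda=L^{1/5}$. Markov's inequality then controls the fraction of exceptional edges.

For (b), Eq. (B6) gives ${\rm tr\,Im}\,G_{ZZ}(i\ell)\le2ML^{1/10}/W^2$. Also $\|G_{ZZ}(i\ell)\|_{\rm HS}\le C\sqrt M/\ell\le M/W^2$. Lemma 2 gives $\|G_{ZZ}\|_{\rm HS}\le L^{1/2}M/W^2$ whp, so at most $M/L$ rows violate (b).

We next restrict the possible sizes of $u$. By the Schur formula, $u|_Z=G_{ZZ}f$, where $f$ is independent of the middle hoppings. Lemma 2, applied to $G$ and $G^{(Z)}$, bounds $G_{ZZ}$ and its inverse by $n^C$ whp. Any two sites of $Z$ are joined by at most $2r+4$ edges. Lemma 3 with $\lambda=M^3$ and a union bound therefore show that whp all $|u(z)|$, $z\in Z$, lie between $n^{-C}\|f\|$ and $n^C\|f\|$.

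If $f=0$, property (d) gives $u(x)=0$ and there is nothing to prove. Otherwise this range is covered by $O(\ln n)$ dyadic values $\beta$, which are independent of the middle hoppings. Take $t=\vartheta W\beta/L$, so that the right side of Eq. (15) is $C/L$. Whp, for all these $\beta$, for both targets $x,x'$, and for $\vartheta\in\{L^{-5},L^{-19}\}$,

$$\Gamma\ge\vartheta M\alpha^2\beta^2\quad\Longrightarrow\quad|u(\text{target})|>\vartheta W\beta/L . \tag{16}$$

Choose $\beta$ so that at least $M/(C\ln n)$ edges satisfy (a)–(d) and $\beta/2<\max(|u(a_e)|,|u(b_e)|)\le\beta$. These edges are good for both targets, and (d) gives $W\beta\ge|u(x)|/L$.

We claim that at least half of them have $|u(a_e)|\ge L^{-7}\beta$. This is immediate if half have $|u(a_e)|>\beta/2$. Otherwise half have $|u(b_e)|>\beta/2$. In that case (c) gives $\Gamma\ge L^{-5}M\alpha^2\beta^2$ for the target $x$. Equation (16) yields $|u(x)|>L^{-6}W\beta$, and the claim follows from (d).

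By the claim and (c), $\Gamma\ge L^{-19}M\alpha^2\beta^2$ for the target $x'$. Hence $|u(x')|>L^{-20}W\beta\ge L^{-21}|u(x)|$. ∎

### F. Delocalization of typical states

Take as the source a neighbor $\xi=\{j\}$ of $o$ with $j\in I$. We first show that, for some $c_1>0$ and every admissible $E$,

$$\mathbb P\big(\|G|\xi\rangle\|<e^k\big)\le n^{-c_1}. \tag{17}$$

By Lemma 3, $|u(\xi)|\ge n^{-3}$ whp. Fix indices $i_p\in A_p$ and let $x_s=F_s\cup\{i_1,\dots,i_r\}$. Join $\xi$ to $x_0$ by adding one spin at a time, starting with those in $I$.

Define the loss of a step from $y$ to $y'$ as $\ln^+(|u(y)|/|u(y')|)$. By Lemma 3, the loss across any bounded number of edges has second moment at most $C\ln^2n$. The expected total loss from $\xi$ to $x_0$ is thus at most $C|F_0|\ln n\le kn^{-c}$. Proposition 6 and the Cauchy–Schwarz inequality show that, for each step $x_s\to x_{s+1}$, the expected loss in excess of $21\ln L$ is at most $n^{-c}$.

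Now apply Markov's inequality to the hoppings and $v$, and then to the sequence $(F_s)$. Whp, sequences of total probability at least $1/2$ satisfy $|u(x_k)|\ge n^{-3}e^{-k}L^{-21k}$. By property 4 of Proposition 1, they have at least $\frac12(n/Ck)^k$ distinct endpoints. Therefore

$$\|u\|^2\ge\frac1{2n^6}\Big(\frac{n}{Ce^2kL^{42}}\Big)^k\ge e^{2k},$$

because $n/k\sim n^{\gamma/2}$ and $L^{42}=n^{0.42\gamma}$. This proves Eq. (17).

It remains to pass from a fixed energy to the eigenvalues. Put $\zeta=\frac14\min(c_1,\gamma)$ and $\ell_0=n^{1+\zeta}/W$. Let $j_*$ minimize $|e_j|$, and let $y_*=\{j_*\}$. Write $\Sigma_o(E)=\langle T_o|G|T_o\rangle$. Appendix B shows that whp, over all the variables,

$$|e_{j_*}|\le n^\zeta W/n,\qquad|\Sigma_o(i\ell_0)|,\ |\Sigma_{y_*}(i\ell_0)|\le\ell_0n^{-\zeta/2}. \tag{18}$$

The Stieltjes transform of $\nu$ is $(-E-\Sigma_o(E))^{-1}$. Evaluating it at $i\ell_0$ gives $\nu(|E|>\ell_0)\le Cn^{-\zeta/2}$.

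Inside this window we average over $T_o$. Eigenvalues satisfy $-E=\Sigma_o(E)$ and have weights

$$\nu(\{E\})=\big(1+\|G|T_o\rangle\|^2\big)^{-1}. \tag{19}$$

Write $T_o=\sqrt\rho\,\hat T$, where $\hat T$ is a uniform unit vector and $\rho$ has the Gamma density $\varrho_n$ of shape $n$. Put $\hat\Sigma=\Sigma_o/\rho$. Along an eigenvalue branch, $|dE/d\rho|=|\hat\Sigma|\,\nu(\{E\})$. Changing variables from $\rho$ to $E$ shows that the $\rho$-average of $\nu$ has density

$$\frac{\varrho_n(-E/\hat\Sigma)}{|\hat\Sigma|}\le\frac{C\sqrt n}{|E|}. \tag{20}$$

Averaging also over $\hat T$ gives $p_E$, the probability density of the quadratic form $\Sigma_o(E)$ at $-E$. This form is a linear combination of independent exponential variables. Its largest coefficient has modulus at least $|G_{yy}|$ for every neighbor $y$ of $o$, so $p_E\le|G_{yy}|^{-1}$.

There are three contributions to Eq. (6).

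- **Energies $|E|\le n^{-2}$.** Take $y=\xi$. Lemma 3 and Eq. (20) give $\langle p_E\rangle\le CW\ln(n/|E|)$. The integral is at most $CWn^{-2}\ln n$.

- **Other energies with $\|G|\xi\rangle\|<e^k$.** This condition does not involve $T_o$. Taking $y=y_*$ gives $p_E\le\min(|e_{j_*}|+1+|\Sigma_{y_*}|,\,Cn^{5/2})$. Apply Lemma 2 with $E$, the identity, and $\ell_0$ in place of $v$, $\hat N$, and $\ell$. By Eq. (18), the energies in the window with $|\Sigma_{y_*}|>\lambda\ge1$ have measure at most $C\ell_0^2/\lambda$. Together with Eq. (17), this bounds the contribution by $Cn^{2\zeta-c_1}+C\ell_0^2\ln n$.

- **Remaining energies.** Let $w$ be the unit vector along $G|\xi\rangle$. Then $\|G\hat T\|\ge|\langle Gw|\hat T\rangle|$, and the $\xi$-component of $Gw$ is at least $e^k$. Thus $\|G\hat T\|<e^{k/2}$ has probability at most $ne^{-k}$, which is negligible by Eq. (20). Also $\rho\ge1$ whp. Outside these exceptions, Eq. (19) gives $\nu(\{E\})<e^{-k}$.

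All contributions are at most $n^{-c}$. This proves Eq. (6) and the theorem. ∎

## IV. Summary and outlook

We have proved that typical eigenstates of the uQD model are delocalized for $n^{1+\gamma}\le W\le n^{3/2-\gamma}$. This disproves Eq. (1) as an asymptotic law and raises the critical disorder by a factor of at least $n^{1/2-o(1)}$. The interaction contribution to the flip energies, neglected in deriving Eq. (1), is indeed small at typical configurations. It is large at the rare configurations that control the result.

The scope of the result is as follows.

- **Upper bound.** We do not prove a matching upper bound. The mechanism stops at $W\sim n^{3/2}$, where the smallest field $W/n$ exceeds the largest interaction field, of order $\sqrt n$. We conjecture that $W_c^{\rm uQD}=n^{3/2+o(1)}$.
- **Ergodicity.** We do not establish full ergodicity or Wigner–Dyson statistics.
- **The QD model.** The bound $W_c^{\rm QD}\lesssim n\ln n$ of Ref. [1] was inherited from Eq. (1) and now needs a different justification. Proposition 1 applies to the QD energies, but Propositions 4 and 6 use independent hoppings.
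- **One dimension.** In the one-dimensional counterpart (u1D), interaction fields are $O(\sqrt{\ln n})$ and this tuning is unavailable. We therefore expect the u1D and uQD models to scale differently.
- **Finite sizes.** The proof requires very large $n$. It does not conflict with the numerical data of Ref. [1] for $n\le14$.

## Appendix A: Construction of the tuned configurations

The first three assertions of Proposition 1 follow from union bounds. Divide the spins outside $I$ into five nearly equal classes $K_0,\dots,K_4$.

### 1. Tuning

Take as light spins the $m$ spins of $K_0$ with the smallest $|e_j|$, and divide them arbitrarily into the sets $A_p$. Start from $F=I$. Let $\mathbf d\in\mathbb R^m$ be the vector of target values minus the current $\omega_i(F)$. Whp $|\mathbf d|\le Cm^{3/2}W/n$.

Inspect the spins $j\in K_1$ in turn. Adding $j$ to $F$ subtracts the fresh Gaussian vector $\mathbf J_j=(J_{ij})_{i\ \rm light}$ from $\mathbf d$. Add $j$ if $\mathbf J_j\cdot\mathbf d\ge|\mathbf d|/\sqrt n$, an event of probability greater than $1/3$. Since $|\mathbf J_j|^2\le m\ln^2n/n$, each addition lowers $|\mathbf d|$ by at least $1/(2\sqrt n)$ as long as $|\mathbf d|\ge n^{-1/3}$.

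Whp we reach a set $F_{\rm in}$ with

$$|\mathbf d|<n^{-1/3},\qquad|F_{\rm in}|\le Cm^{3/2}W/\sqrt n .$$

Its choice used only couplings to light spins. Gaussian tail bounds therefore give $|\omega_j(F_{\rm in})-e_j|\le1$ whp for all heavy $j$.

### 2. Preserving the tuning

We use the hyperbolic-cosine balancing method [12]. For $F'\subset K_2\cup K_3\cup K_4$ with $|F'|\le6k$, put

$$h_l=\sum_{i\in F'\setminus\{l\}}J_{il},\qquad\Phi=\sum_{l=1}^n\cosh(\chi h_l),\qquad\chi=\frac{\sqrt{n/k}}{\ln n}.$$

Let $w_l=\sinh(\chi h_l)$. Call $j\notin F'$ *harmless* if $\sum_{l\ne j}w_lJ_{lj}\le0$.

For fixed $F'$, each of the three classes contains at least $cn$ harmless spins, except with probability $e^{-cn}$. To see this, split the sum into $X'_j$, from $l\in F'$, and $X''_j$, from $l\notin F'$. Given the couplings within $F'$, the $X'_j$ are independent and symmetric. Thus at least a third of each class has $X'_j\le0$, up to an exponentially small probability.

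Now condition on all couplings touching $F'$. The vector $X''$ is centered Gaussian with covariance matrix at most $16w^2/n$, where $w^2=\sum_{l\notin F'}w_l^2$. All but at most one of its components have variance at least $4w^2/n$. The case $w=0$ is trivial. Otherwise, Gaussian concentration applied to $\sum_j\min\{1,(-\sqrt nX''_j/w)^+\}$, summed over the spins just selected, proves the assertion.

There are only $e^{O(k\ln n)}=e^{o(n)}$ sets $F'$, so whp the assertion holds for all of them.

Adding three harmless spins changes each $\chi h_l$ by at most $3/\sqrt k$. The inequality $\cosh(a+b)\le\cosh a+b\sinh a+b^2\cosh a$, valid for $|b|\le1$, shows that $\Phi$ grows by a factor of at most $1+9/k$. After at most $2k$ triples we have $\Phi\le Cn$. Hence all $|h_l|\le Cn^{-\gamma/4}\ln^2n$, which gives property 1.

### 3. Conserving the energy

Fix $F'$ and put $F=F_{\rm in}\cup F'$. Condition on $J$ and on all $e_j$ except those in $(K_2\cup K_3\cup K_4)\setminus F'$. The remaining $\omega_j=\omega_j(F)$ are independent, with density $1/(2W)$ on $[-0.9W,0.9W]$. Let $\theta$ be the point of $[-W/100,W/100]$ closest to $E_*-E_F$.

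We claim that, except with probability $e^{-cn}$, at least $cn$ harmless $j_1\in K_2$ have harmless partners $j_2\in K_3$, $j_3\in K_4$ with

$$\omega_{j_1},\omega_{j_3}\in[W/4,W/3],\qquad|\omega_{j_1}+\omega_{j_2}+\omega_{j_3}-\theta|\le\ell/4 . \tag{A1}$$

Reveal the harmless spins in three stages.

1. Since $n\ell\ll W$, the class $K_4$ supplies at least $cn$ values in $[W/4,W/3]$ that are mutually separated by $\ell$.
2. Reveal $K_3$ one spin at a time. Let $\mathcal U\subset[W/4,W/3]$ be the set of values of $\omega_{j_1}$ already matched in Eq. (A1). While $|\mathcal U|<W/24$, a new spin adds at most $n\ell$ to $|\mathcal U|$, and at least $cn\ell$ on average. It therefore adds $cn\ell$ with probability at least $c$. Only $CW/(n\ell)=o(n)$ such successes are needed to reach $|\mathcal U|\ge W/24$.
3. Each harmless spin of $K_2$ then falls in $\mathcal U$ independently, with probability at least $1/48$.

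Each stage fails with probability at most $e^{-cn}$. A union bound makes the claim hold for all $F'$.

Each such triple changes $E_F$ by $\theta$ up to an error $\ell/2$. Since $|E_{F_{\rm in}}|\le2W|F_{\rm in}|$, at most $C|F_{\rm in}|$ triples bring the energy within $\ell/2$ of $E_*$. This defines $F_0$, and $|F_0|\le kn^{-\gamma/4}$.

For the next $k$ steps, choose $j_1$ uniformly among the admissible spins, and choose its partners by a fixed rule. Properties 2 and 3 follow. The endpoint determines the set of chosen $j_1$, so its probability is at most $k!/(cn)^k$. This is property 4. ∎

## Appendix B: Resolvent estimates

### 1. Proof of Lemma 2

For ${\rm Im}\,v>0$ we have ${\rm Im}\,G=({\rm Im}\,v)\,G^\dagger\hat NG\ge0$. The norm bound follows from this identity and the Cauchy–Schwarz inequality.

Put $K^0(v)=K(v)-{\rm Re}\,K(i\ell)$ and $\tau={\rm tr\,Im}\,K(i\ell)$. For $s>0$, the function $\ln|\det(1-isK^0(v))|$ is nonnegative and harmonic in the upper half-plane. At $v=i\ell$ it is at most $s\tau$. On the real axis $K^0$ is Hermitian, so the function is at least $\frac12\ln(1+s^2\|K^0\|_{\rm HS}^2)$. Thus

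$$\int\frac{\ell\,dv}{\pi(v^2+\ell^2)}\ln\big(1+s^2\|K^0(v)\|_{\rm HS}^2\big)\le2s\tau .$$

Take $s=1/(\lambda\tau)$. The uniform density on $[-\ell,\ell]$ is at most $\pi$ times this Poisson kernel, and $\|K^0(i\ell)\|_{\rm HS}\le\tau$. Equation (12) follows. ∎

### 2. Elimination of nonresonant sites

Let $X$ be a set of at most $n^C$ sites, and let $U$ be the set of sites within distance $r$ of $X$. Assume $\hat N>0$ on $U$. Whp all hoppings in $U$ have modulus at most $\ln n$, and we work on this event.

Call $y$ resonant if $|\Delta_y|<\Delta_*$. Let $\mathcal N$ consist of the nonresonant sites within distance $r-1$ of $X$, and put $\mathcal S=U\setminus\mathcal N$. Suppose that every $y$ within distance $r-1$ satisfies

$$\sum_{z\sim y,\ z\in\mathcal N}\frac{|T_{zy}|}{|\Delta_z|}\le\kappa,\qquad\sum_{z\sim y,\ z\ \rm resonant}|T_{zy}|\le\mu, \tag{B1}$$

where $\mu\ge1$, $\ell/\Delta_*\le\kappa$, and $n\kappa^{r-3}\ln n\le1$.

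Let $G^0$ be the resolvent of the subgraph $\mathcal N$ at $v=i\ell$. For $f$ supported in $U$, put $\hat f=P_{\mathcal S}(f-HG^0f)$, where $P_{\mathcal S}$ projects on $\mathcal S$. Block inversion gives

$$\langle f|G(i\ell)|f'\rangle=\langle f|G^0|f'\rangle+\langle\hat f|G(i\ell)|\hat f'\rangle ,$$

where the left hat is formed with $G^{0\dagger}$.

Expand $G^0$ in walks. By Eq. (B1), each step within $\mathcal N$ costs at most $\kappa$ in the $\ell^1$ norm. The last step into $\mathcal S$ costs at most $\mu$. The exception is a last step from distance $r-1$, where the cost $n\ln n$ is compensated by the length of the walk. Hence, for $z\in\mathcal N$ adjacent to $X$,

$$G^0|z\rangle=\frac{|z\rangle}{\Delta_z}+O\Big(\frac{\kappa}{|\Delta_z|}\Big),\qquad\hat z=-\frac1{\Delta_z}\sum_{y\in\mathcal S}T_{yz}|y\rangle+O\Big(\frac{\mu\kappa}{|\Delta_z|}\Big). \tag{B2}$$

The errors are in the $\ell^1$ norm, and the same estimates hold for $G^{0\dagger}$.

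Define the seminorm $[f]=\ell^{-1/2}\|\hat f\|+\ell^{1/2}\|G^0f\|$, using the larger of the two versions of $\hat f$. Block inversion and the norm bound of Lemma 2 give

$${\rm Im}\langle f|G(i\ell)|f\rangle\le C[f]^2 . \tag{B3}$$

Applying Eq. (12) to the two columns $f/[f]$ and $f'/[f']$ gives

$$\mathbb P_v\Big(\big|\langle f|G|f'\rangle-\langle f|G^0|f'\rangle\big|>\lambda[f][f']\Big)\le C/\lambda . \tag{B4}$$

All these bounds survive the removal of sites or edges. They also survive the addition on $\mathcal S$ of real potentials independent of $v$.

### 3. Application to the bubbles

Take $X=B_s\cup B_{s+1}$ and $\Delta_*=\Omega/2$. Within $U$, flip energies differ from those at $F_s$ by $O(n^{-1/2}\ln n)$. By Proposition 1, any interval of length $W/n$ contains at most $C\ln n$ heavy flip energies. Thus Eq. (B1) holds with

$$\mu=Cm\ln n\le g^{3/2},\qquad\kappa=C\mu/\Omega ,$$

and also $\sum_{j\ \rm heavy}|\omega_j|^{-1}\le\Omega^{-3}$.

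All sites $x\in X$ are resonant, and none of their neighbors $z$ is. Equation (B2) gives

$$[x]\le\Omega^{1/2},\qquad[z]\le\frac{C\mu\Omega^{1/2}}{|\Delta_z|},\qquad\Big[\,|z\rangle+\Delta_z^{-1}\sum_{y\in\mathcal S}T_{yz}|y\rangle\Big]\le\frac{C\mu^2}{\Omega^{1/2}|\Delta_z|}. \tag{B5}$$

In particular, if $|\Delta_z|\ge W/5$, Eqs. (B3) and (B4) give whp

$${\rm Im}\,G_{zz}(i\ell)\le L^{1/10}/W^2,\qquad|G_{xz}|\le L/W . \tag{B6}$$

The first bound holds for all such $z$ simultaneously.

### 4. Application near $o$

Here $E$, the identity, and $\ell_0$ replace $v$, $\hat N$, and $\ell$, and the real shift $v\hat N$ is included in the site energies. Take $X=\{o,y_*\}$ and $\Delta_*=Wn^{-1-\zeta/4}$.

Whp $2\Delta_*\le|e_{j_*}|\le n^\zeta W/n$, and $|e_{j_*}+e_j|\ge2\Delta_*$ for all $j\ne j_*$. Thus the remaining neighbors of $o$ and of $y_*$ are nonresonant. Equation (B1) holds with $\mu=C\ln^2n$ and $\kappa=C\ln^2n/\Delta_*$. Block inversion and Eq. (B2) bound both self-energies by

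$$C\kappa\ln n+C\mu^2\kappa^2/\ell_0\le\ell_0n^{-\zeta/2}.$$

This proves Eq. (18).

## Appendix C: Proof of Proposition 4

### 1. Self-energy in the bubble

For $x\in B_s$, define

$$\mathcal V_x=\Omega_0^{-1}\Big(\sum_{j\in A_0}|T_{x,x\cup\{j\}}|^2-m_0\Big).$$

These variables are independent shifted Gamma variables of variance $\sigma^2$.

With $x$ removed, the only resonant sites reached from it by two light flips are the at most $rg$ sites on its lines. Each receives an amplitude $O(\ln^2n/\Omega)$ in $\hat T_x$. A light flip followed by a heavy one is nonresonant. By Eq. (B2), walks starting with a heavy flip and all longer walks contribute $O(\mu^3/\Omega^2)$ in total. Hence

$$[T_x]^2\le\frac{Cg\ln^4n}{\Omega^2\ell}\le C\sigma g^{-3\delta}\ln^4n .$$

Also $\langle T_x|G^0|T_x\rangle=\sum_z|T_{zx}|^2/\Delta_z+O(\kappa^2\ln n)$. The terms from $A_1,\dots,A_r$ fluctuate by $O(\sqrt g\ln n/\Omega)$, and the heavy terms are negligible. Equation (B4) with $\lambda=g^\delta$ now gives whp

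$$\Sigma_x=\bar\Sigma+\mathcal V_x+O(\sigma g^{-\delta}). \tag{C1}$$

This remains true when other resonant sites are removed, or their potentials are changed and their $A_0$ edges cut. If the $A_0$ edges at $x$ are cut, the term $\mathcal V_x+m_0/\Omega_0$ is absent.

Equations (8) and (C1), together with Lemma 2, give whp

$$(2\sigma\ln n)^{-1}\le|G_{xx}|\le g^{2\delta}/\sigma . \tag{C2}$$

In particular, $|G_{xx}|\ge1$.

### 2. A resonance on each line

Label the line through $x$ and $x'$ by $x_j$, $j\in A_p$. For its other sites, put $z_j=x\cup\{j\}$ and $z'_j=x'\cup\{j\}$. Both are neighbors of $x_j$.

Each such index has $|T_{x_jz_j}|,|T_{x_jz'_j}|\ge1/2$ with probability $e^{-1/2}>1/2$, independently of the others. Whp we can select a set $Y$ of $\lceil g/2\rceil$ such sites. The selection uses neither $v$, nor the $A_0$ edges, nor the edges at $x$ and $x'$.

Split $T_{x_j}=T_j^0+T_j^1$ into its $A_0$ edges and the rest, and let $\tilde G=G^{(x,x',Y)}$. In this reduced graph, the $A_0$ neighbors of $Y$ have no resonant neighbors. By Eq. (B5),

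$$[T_j^0]\le C\mu^3\Omega^{-3/2},\qquad[T_j^1]\le C\mu^2\Omega^{-1/2}.$$

Apply Eqs. (B2) and (B4), with $\lambda=g^3$, to all entries of the Schur complement on $Y$. Whp

$$\big(G^{(x,x')}_{YY}\big)^{-1}=\Xi-{\rm diag}(\mathcal V)+\mathcal R,\qquad\|\mathcal R\|\le g^{12}/\Omega^2, \tag{C3}$$

where

$$\Xi_{jj'}=(\Delta_{x_j}-v-m_0/\Omega_0)\delta_{jj'}-\langle T_j^1|\tilde G|T_{j'}^1\rangle$$

is independent of the $\mathcal V_{x_j}$ on $Y$.

Let $N$ count the eigenvalues of $\Xi-{\rm diag}(\mathcal V)$ in $[-\eta,\eta]$, with $\eta=\sigma g^{\delta-1}$. Let $\varrho$ be the density of $\mathcal V_x$, and put $\bar N=2\eta|Y|\sup\varrho\asymp g^\delta$.

Minami's estimate, in the sharp form of Combes, Germinet, and Klein [13], applies to any Hermitian matrix plus independent diagonal potentials of density $\varrho$. It states that $\langle N(N-1)\rangle\le\bar N^2$. Rank-one spectral averaging [7] gives

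$$\langle N\rangle=\sum_{j\in Y}\int_{-\eta}^{\eta}\big\langle\varrho(s_j(t))\big\rangle\,dt\le\bar N ,$$

where $s_j(t)$ is the value of $\mathcal V_{x_j}$ at which $t$ is an eigenvalue.

By the Schur formula, $s_j(t)=\Delta_{x_j}-v-m_0/\Omega_0-t-\Sigma_{x_j}$. Here the self-energy is evaluated with $x,x'$ removed, the $A_0$ edges at $Y$ cut, and the potentials on $Y$ shifted by $-m_0/\Omega_0-\mathcal V-t$. Equation (C1) gives $s_j(t)=O(\sigma g^{-\delta})$ whp. On this range $\varrho\ge(1-n^{-c})\sup\varrho$.

Thus $\langle N\rangle\ge(1-n^{-c})\bar N$, and so $\langle(N/\bar N-1)^2\rangle\le n^{-c}$. It follows that $N\ge1$ whp. Since $\|\mathcal R\|\ll\eta$, whp

$$\|G^{(x,x')}_{YY}\|\ge1/(2\eta). \tag{C4}$$

### 3. Off-diagonal Green function

Once $x$ and $x'$ are removed, the only resonant neighbor of $z_j$, and of $z'_j$, is $x_j$. Equations (B4) and (B5), with $\lambda=g^3$, give whp for all $j,j'\in Y$

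$$G^{(x,x')}_{z_jz'_{j'}}=\frac{T_{z_jx_j}T_{x_{j'}z'_{j'}}}{\Delta_{z_j}\Delta_{z'_{j'}}}\,G^{(x,x')}_{x_jx_{j'}}+O(g^8/\Omega^2).$$

By Eq. (C4) and the choice of $Y$, this matrix has HS norm at least $c/(\Omega^2\eta)\ge c\sigma g^{-5\delta}$.

The effective hopping $\tau=\langle T_x|G^{(x,x')}|T_{x'}\rangle$ is bilinear in Gaussian vectors independent of that matrix. Equation (10) gives $|\tau|\ge\sigma g^{-6\delta}$ whp. The estimates leading to Eq. (C1) also give $|\tau|\le\sigma$ whp, and they bound the diagonal entries of the Schur complement on $\{x,x'\}$ by $2\sigma\ln n$. Inverting this $2\times2$ matrix yields whp

$$|G_{x'x}|\ge g^{-7\delta}/\sigma . \tag{C5}$$

### 4. Arbitrary sources

It remains to exclude a cancellation in $u(x')=u^{(x)}(x')+G_{x'x}u(x)/G_{xx}$. By Eqs. (8) and (9), $u(x')/G_{xx}$ is a polynomial of degree two in $T_x$. The matrix of its quadratic part is $-u^{(x)}(x')G^{(x)}$ plus a matrix of rank at most one.

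On the $m_0$ neighbors of $x$ obtained by flipping a spin of $A_0$, Eqs. (B2), (B4), and (B5) give whp $G^{(x)}=\Omega_0^{-1}\mathbb 1$ up to an HS error $o(\sigma)$. This matrix is at HS distance at least $\sigma/2$ from every matrix of rank at most one. Equation (10) therefore gives whp

$$|u(x')/G_{xx}|\ge\sigma g^{-\delta}|u^{(x)}(x')| .$$

By Eq. (C2), $|u^{(x)}(x')|\le g^{2\delta}|u(x')|$. By Eqs. (C2) and (C5), $|G_{x'x}/G_{xx}|\ge g^{-9\delta}$. Hence $g^{-9\delta}|u(x)|\le2g^{2\delta}|u(x')|$, which proves the proposition. ∎

## Appendix D: Proof of Lemma 5

We use Gaussian integration by parts with a cutoff, as in the Malliavin calculus [14]. Replace $E$ temporarily by $E+i\eta'$ with $\eta'>0$, so that all functions are smooth and bounded. Write each of the $M$ hoppings in terms of two standard normal coordinates $X_i$, and let $e(i)$ be the edge of coordinate $i$. Define

$$q_e=\sum_{z\in\{a_e,b_e\}}\Big[\frac{|G_{xz}|^2}{\alpha^2}+\frac{|u(z)|^2}{\beta^2}+\sum_{z'\in Z}\frac{|G_{zz'}|^2+|G_{z'z}|^2}{\Lambda^2}\Big].$$

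Let $\chi$ be a smooth nonnegative cutoff, equal to $1$ on $[0,10]$ and $0$ on $[20,\infty)$. Call an edge, and its two coordinates, *active* if $q_e\le20$. Let $f$ be the real or imaginary part of $u(x)$, and put $h_i=\chi(q_{e(i)})\,\partial_if$.

The identity $\partial_iG=-G(\partial_iH)G$ gives $|h_i|\le C\alpha\beta$. For an endpoint $z$ of an active edge, it also gives

$$\sum_i|\partial_iG_{xz}|^2\le C\alpha^2\Lambda^2,\qquad\sum_i|\partial_iu(z)|^2\le C\beta^2\Lambda^2,\qquad\sum_{i}\sum_{z'\in Z}\big(|\partial_iG_{zz'}|^2+|\partial_iG_{z'z}|^2\big)\le C\Lambda^4 ,$$

where $i$ runs over active coordinates only. Consequently $\sum_{i\ \rm active}|\partial_ih_j|^2\le C\alpha^2\beta^2\Lambda^2$ for every $j$.

For $D=\sum_i(X_ih_i-\partial_ih_i)$, integration by parts gives

$$\langle D^2\rangle=\Big\langle\sum_ih_i^2+\sum_{i,j}\partial_ih_j\,\partial_jh_i\Big\rangle\le CM\alpha^2\beta^2\Lambda^2 .$$

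The inequality holds because $\partial_ih_j\,\partial_jh_i$ vanishes unless both coordinates are active. No bound on the other edges is needed.

Choose a smooth nondecreasing function $\phi$ with $|\phi|\le3t$ and $\phi'=1$ on $[-2t,2t]$. A further integration by parts gives

$$\Big\langle\phi'(f)\sum_i\chi(q_{e(i)})(\partial_if)^2\Big\rangle=\langle\phi(f)D\rangle\le Ct\sqrt M\alpha\beta\Lambda . \tag{D1}$$

The two coordinates of an edge $e$ satisfy

$$\sum_i|\partial_iu(x)|^2=|G_{xb_e}u(a_e)|^2+|G_{xa_e}u(b_e)|^2 ,$$

and good edges have $q_e\le8$ at $\eta'=0$. Add Eq. (D1) for the real and imaginary parts, and let $\eta'\to0$ using Fatou's lemma. This gives $\langle\Gamma\,\mathbf 1\{|u(x)|\le t\}\rangle\le Ct\sqrt M\alpha\beta\Lambda$. Markov's inequality yields Eq. (15). ∎
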